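\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection} \nc{\sssec}{\subsubsection} \nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}} \nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}} \nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\wt}{\widetilde} \nc{\ol}{\overline}
\nc{\Bun}{\on{Bun}} \nc{\LS}{\on{LS}} \nc{\QCoh}{\on{QCoh}} \nc{\Dmod}{\on{D-mod}}
\nc{\Hom}{\on{Hom}} \nc{\Id}{\on{Id}} \nc{\Mir}{\on{Mir}} \nc{\Poinc}{\on{Poinc}}
\nc{\coeff}{\on{coeff}} \nc{\Nilp}{\on{Nilp}} \nc{\Spec}{\on{Spec}} \nc{\gr}{\on{gr}}
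\nc{\SSu}{\on{SS}} \nc{\Eis}{\on{Eis}} \nc{\cusp}{{\on{cusp}}} \nc{\irr}{{\on{irred}}}
\nc{\ab}{{\on{ab}}} \nc{\Rmod}{R\text{-}\mathrm{mod}}
\nc{\BL}{\mathbb L} \nc{\BD}{\mathbb D} \nc{\BG}{\mathbb G} \nc{\BA}{\mathbb A} \nc{\BQ}{\mathbb Q}
\nc{\bD}{\mathbf D} \nc{\cG}{{\check G}} \nc{\cZ}{{\check Z}}
\nc{\CE}{\mathcal E} \nc{\CF}{\mathcal F} \nc{\CG}{\mathcal G} \nc{\CH}{\mathcal H}
\nc{\CK}{\mathcal K} \nc{\CM}{\mathcal M} \nc{\CN}{\mathcal N} \nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\fg}{\mathfrak g} \nc{\fb}{\mathfrak b} \nc{\fn}{\mathfrak n}
\nc{\fm}{\mathfrak m} \nc{\ft}{\mathfrak t} \nc{\cg}{\check{\mathfrak g}}

\begin{document}

\title[A microlocal proof of ambidexterity]{Ambidexterity of the geometric Langlands functor:\\ a microlocal proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the Ambidexterity Theorem of \cite{GLC4}, for every reductive group. It has three steps:

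\smallskip
\noindent(i) Ambidexterity follows formally from miraculous duality, once the cuspidal Langlands functor is known to preserve compactness;

\noindent(ii) A coherent family of Hecke eigensheaves has nilpotent singular support;

\noindent(iii) The Whittaker coefficient of such a family is a perfect complex, which gives the compactness needed in (i).

\smallskip
\noindent None of the steps involves the fundamental local equivalence, opers, or the Ran space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{What is proved here?}

\sssec{}

The de Rham Langlands functor of \cite{GLC1} restricts to a functor
$$\BL_{G,\cusp}:\Dmod_{\frac12}(\Bun_G)_\cusp\to \QCoh(\LS^\irr_\cG).$$
The main result of \cite{GLC4} (Main Theorem 3.1.4 there) is that its left and right adjoints are isomorphic. The proof is written for semi-simple $G$, and the reductive case is asserted in a footnote. We reprove the theorem, including the reductive case.

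\sssec{}

In \cite{GLC4}, each adjoint is compared with the dual functor. For the left adjoint this uses the comparison of two Poincar\'e functors from \cite{Lin}, and a full faithfulness theorem over the Ran space. For the right adjoint it uses the main results of \cite{GLC2}: the critical fundamental local equivalence, its compatibility with duality, and the compatibility of the Langlands functor with Kac--Moody localization. An identity between determinant lines then matches the two answers.

\medskip

The proof below uses none of these statements. Besides standard algebraic geometry and D-module theory, it takes two things as given:

\begin{itemize}
\item The facts by which $\BL_{G,\cusp}$ is set up, namely the spectral action and \eqref{e:cusp};
\item Gaitsgory's miraculous duality theorem \cite{Ga1}, which concerns $\Bun_G$ alone.
\end{itemize}

The proofs of the facts in the first item do use Kac--Moody methods, and we do not revisit them. Nor do we reprove the results on generic opers in \cite[Sect. 4]{GLC4}.

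\ssec{How does the proof go?}

\sssec{}

Both categories satisfy a Calabi--Yau identity, with the same dimension. On the spectral side it comes from the symplectic form, and on the automorphic side from miraculous duality. If a functor between two such categories has continuous adjoints on both sides, then four isomorphisms identify these adjoints; see \eqref{e:chain}. So the real issue is the continuity of the right adjoint, i.e., that the Langlands functor preserves compactness over the irreducible locus.

\sssec{}

Restrict the image of a compact object to a smooth chart $\Spec R$ of $\LS_\cG^\irr$. The result is the Whittaker coefficient of a coherent $R$-family of Hecke eigensheaves. We show that the singular support of this family is nilpotent, by following a single covector through a well-chosen Hecke modification. The Whittaker coefficient degenerates to restriction to the Kostant section, which meets the nilpotent cone in one point. Nakayama's lemma then shows that it is finite over $R$.

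\ssec{Relation to earlier work}

\sssec{}

The closest precedent for the formal step is \cite[Sect. 3.5]{GLC4}, which obtains ambidexterity from miraculous duality over a fixed local system, using \cite{Lin} and \cite{AGKRRV2}. The principle that a right adjoint is computed by the dual kernel, corrected by the pseudo-identity functor, is due to Gaitsgory \cite{Ga2}. The Calabi--Yau identities are forms of Van den Bergh duality \cite{VdB}.

\sssec{}

Nilpotence of the singular support of an individual eigensheaf is proved in \cite[Sect. 14.4]{AGKRRV1}. From there we borrow the idea of using a coweight central in a Levi subgroup to isolate one Hecke modification. The covector calculation is that of Nadler and Yun \cite{NY}. The version for coherent families, which we need, is not a formal consequence of the pointwise one (Remark \ref{r:fibers}).

\medskip

The interpretation of the Whittaker coefficient through the Kostant section is due to F\ae rgeman and Raskin \cite{FR} and to Nadler and Taylor \cite{NT}. We use the geometric setting of \cite{NT}, with the Kazhdan grading (see \cite{GG}) in place of vanishing cycles. Microlocal arguments for families of curves, in the Betti setting, appear in \cite{FK}.

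\ssec{Contents}

\sssec{}

In \secref{s:formal} we deduce the theorem from two duality statements and a finiteness statement. The former are proved in \secref{s:duality}, and the latter in Sects. \ref{s:ss} and \ref{s:whit}. Two steps are first carried out for semi-simple $G$, and \secref{s:red} extends them to reductive $G$.

\sssec{Conventions}

We work over an algebraically closed field $k$ of characteristic $0$, with a smooth projective connected curve $X$ and a connected reductive group $G\supset B=TN$. Categories are DG categories, and $\Hom$ denotes the complex of maps. For a continuous functor $\Phi$ to complexes of vector spaces and an object $a$, we write $\Phi\otimes a$ for the functor $\Phi(-)\otimes a$. For compact $c$ we put $c^\vee:=\Hom(c,-)$.

\medskip

A choice of $\omega_X^{1/2}$ trivializes the half-twist, by means of the Pfaffian \cite[Sect. 4]{BD}. We fix one, and work with ordinary D-modules. The Hecke functors are then the convolutions with IC sheaves, up to tensoring by rank one local systems on $\Bun_G\times X$ (the orbits in the affine Grassmannian being simply connected). Such factors do not affect singular supports, and we suppress them.

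\section{The formal argument} \label{s:formal}

This section lists what we import, states the three results to be proved later, and derives ambidexterity from them.

\ssec{The inputs}

\sssec{}

Put $\bD:=\Dmod_{\frac12}(\Bun_G)$ and $\LS:=\LS_\cG$, and let $\jmath:Y\hookrightarrow\LS$ be the irreducible locus. Let $\bD_{\Eis}\subset\bD$ be generated by the $!$-Eisenstein series from proper Levi subgroups. It is generated by compact objects of $\bD$, and $\bD_\cusp$ is its right orthogonal.

\medskip

The category $\QCoh(\LS)$ is rigid and generated by perfect complexes. By \cite[Theorem 1.2.4]{GLC1} it acts on $\bD$, and we denote the action by $\star$. The Hecke functor $H_V:\bD\to\bD\otimes\Dmod(X)$ is the action of the universal flat bundle attached to the $\cG$-representation $V$.

\sssec{}

Let $\CP_0:=\rho(\omega_X)$, and let $\Bun_N$ classify $B$-bundles whose induced $T$-bundle is identified with $\CP_0$. Let $\psi:\Bun_N\to\BA^1$ be the sum of the classes in $H^1(X,\omega_X)=k$ attached to the simple roots. For $\CF\in\bD$, the complex $\coeff(\CF)$ is the de Rham cohomology of the $!$-pullback of $\CF$ to $\Bun_N$, twisted by $e^\psi$. Its normalizing shift plays no role.

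\medskip

The functor $\coeff$ is corepresented by a compact object $\Poinc$. The coarse Langlands functor $\BL$ is defined as the right adjoint of
$$\BL^L:\QCoh(\LS)\to\bD,\qquad \CK\mapsto\CK\star\Poinc.$$
It is continuous and $\QCoh(\LS)$-linear, and $\Gamma(\LS,\BL(-))=\coeff$; see \cite[Sects. 1.3--1.4]{GLC1}. Put $\BL_\irr:=\jmath^*\circ\BL$.

\sssec{}

As recalled in \cite[Sect. 1.3]{GLC4}, Theorems 14.2.2 and 15.1.2 of \cite{GLC3} give
\begin{equation} \label{e:cusp}
\BL_\irr(\bD_{\Eis})=0,\qquad \BL(\CF)\simeq\jmath_*\BL_\irr(\CF)\ \text{ for }\CF\in\bD_\cusp.
\end{equation}
The functor $\BL_{G,\cusp}$ is the restriction of $\BL_\irr$ to $\bD_\cusp$. The standing hypothesis of \cite{GLC4} on proper Levi subgroups can enter our argument only through \eqref{e:cusp}.

\sssec{} \label{sss:mir}

Put
$$n:=2\dim\Bun_G+\dim Z_G.$$
Consider the open substacks $j:U\hookrightarrow\Bun_G$ that are quasi-compact and co-truncative on each connected component. For these the functor $j_!$ exists, and $j_{\on{co},*}:=(j^*)^\vee:\Dmod(U)\to\bD^\vee$ preserves compactness. Every compact object of $\bD$ is the $j_!$-extension of a compact object, for all sufficiently large such $U$; see \cite[Sect. 4]{DG}.

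\medskip

Let $\Mir:\bD^\vee\to\bD$ be the functor with kernel $\Delta_!k$, where $k$ is the constant sheaf. We use the following results of \cite{Ga1} (Theorems 2.2.7 and 3.1.5, Proposition 2.3.4, and Sect. 3.3):

\begin{itemize}
\item The functor $\Mir$ is an equivalence;
\item For $U$ sufficiently large and all cuspidal $\CF$, we have functorial isomorphisms
$\CF\simeq j_*j^*\CF$ and $\Mir(j_{\on{co},*}j^*\CF)\simeq\CF[-n]$.
\end{itemize}

We call such a $U$ \emph{large}.

\ssec{Statement of the results}

\begin{mainthm} \label{t:main}
The left and right adjoints of $\BL_{G,\cusp}$ are isomorphic. Both are given by $a\mapsto\jmath_*(a)\star\Poinc$.
\end{mainthm}

\sssec{}

The proof rests on the next three statements. In the two propositions, the $\Hom$ on the left is taken in a category of continuous functors, and the isomorphism is functorial in both variables.

\begin{prop} \label{p:aut}
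Let $U$ be large. For $c=j_!(e)$ with $e\in\Dmod(U)$ compact, and $\CF\in\bD_\cusp$, we have
$$\Hom(\Id_\bD,\,c^\vee\otimes\CF)\simeq\Hom(c,\CF)[-n].$$
\end{prop}

\begin{prop} \label{p:spec}
For a continuous functor $\Phi:\QCoh(\LS)\to\on{Vect}$ and a perfect complex $a$ on $Y$, we have
$$\Hom(\jmath^*,\,\Phi\otimes a)\simeq\Phi(\jmath_*a)[-n].$$
\end{prop}

\begin{thm} \label{t:finite}
The functor $\BL_\irr$ sends compact objects to perfect complexes.
\end{thm}

\ssec{Proof of \thmref{t:main}}

\sssec{}

The right adjoint $\BL_\irr^R$ is continuous by \thmref{t:finite}, and it takes cuspidal values by \eqref{e:cusp}. Hence it is also the right adjoint of $\BL_{G,\cusp}$. For $c$ and $a$ as in the two propositions, we have
\begin{equation} \label{e:chain}
\begin{aligned}
\Hom(c,\BL_\irr^Ra)[-n]&\simeq\Hom(\Id_\bD,\ c^\vee\otimes\BL_\irr^Ra)\\
&\simeq\Hom(\jmath^*\circ\BL,\ c^\vee\otimes a)\\
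&\simeq\Hom(\jmath^*,\ (c^\vee\circ\BL^L)\otimes a)\\
&\simeq\Hom(c,\BL^L\jmath_*a)[-n].
\end{aligned}
\end{equation}
The first and last steps are Propositions \ref{p:aut} and \ref{p:spec}. The second is the adjunction $(\BL_\irr,\BL_\irr^R)$, together with the continuity of $\BL_\irr^R$. The third is the adjunction $(\BL^L,\BL)$.

\sssec{}

Both $\BL_\irr^R$ and $\BL^L\jmath_*$ are continuous, so \eqref{e:chain} gives $j^*\BL_\irr^R\simeq j^*\BL^L\jmath_*$ for each large $U$. Testing against the compact generators of $\bD_{\Eis}$ shows that $\BL^L\jmath_*$ takes cuspidal values too. As $j^*$ is fully faithful on $\bD_\cusp$, we obtain
$$\BL_\irr^R\simeq\BL^L\jmath_*.$$

The functor on the right is left adjoint to $\BL_{G,\cusp}$. Indeed, for cuspidal $\CF$, \eqref{e:cusp} gives
$$\Hom(\BL^L\jmath_*a,\CF)\simeq\Hom(\jmath_*a,\jmath_*\BL_\irr\CF)\simeq\Hom(a,\BL_{G,\cusp}\CF).$$

\qed[\thmref{t:main}]

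\section{Duality on the two sides} \label{s:duality}

We prove the two propositions by expressing the functors in them through their kernels.

\ssec{Proof of \propref{p:aut}}

\sssec{}

Put $e':=j^*\CF$. Then $c^\vee\otimes\CF=j_*\circ(e^\vee\otimes e')\circ j^*$. Since $j^*j_*=\Id$, the left-hand side of the proposition is $\Hom(\Id_{\Dmod(U)},e^\vee\otimes e')$. Only the finitely many components that support $e$ contribute, so we may assume that $U$ is quasi-compact. In terms of kernels on $U\times U$, we must compute
$$\Hom(\Delta_*\omega_U,\ \BD e\boxtimes e'),$$
where $\BD$ is Verdier duality.

\medskip

The Verdier dual of $\Delta_*\omega_U$ is $\Delta_!k_U$, the kernel of $\Mir_U:=j^*\circ\Mir\circ j_{\on{co},*}$. By \secref{sss:mir}, the functor $\Mir_U$ preserves compactness, and $\Mir_U(e')\simeq e'[-n]$.

\sssec{}

For any \emph{coherent} $e''\in\Dmod(U)$, we have
\begin{align*}
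\Hom(\Delta_*\omega_U,\BD e\boxtimes e'')&\simeq\Hom(e\boxtimes\BD e'',\Delta_!k_U)\\
&\simeq\Hom(\BD e'',\Mir_U\BD e)\simeq\Hom(\BD\Mir_U\BD e,\ e'').
\end{align*}
View the two ends as functors of an arbitrary $e''$. Both commute with filtered colimits of objects uniformly bounded below, because their first arguments are coherent. Both send $e''$ to the limit of their values on the truncations $\tau^{\geq-m}e''$. So the isomorphism extends to all $e''$, and in particular to $e'$.

\medskip

Let $\langle-,-\rangle$ be the Verdier pairing on $\Dmod(U)$. The object $\Mir_U\BD e$ is compact, and the kernel of $\Mir_U$ is symmetric. Hence
$$\Hom(\BD\Mir_U\BD e,e')\simeq\langle\Mir_U\BD e,e'\rangle\simeq\langle\BD e,\Mir_Ue'\rangle\simeq\Hom(e,e')[-n].$$

\qed[\propref{p:aut}]

\ssec{Proof of \propref{p:spec} for semi-simple \texorpdfstring{$G$}{G}} \label{ss:graph}

\sssec{}

Let $\cZ$ be the connected center of $\cG$. The following standard argument, in the style of Langton \cite{Lan}, applies to any reductive group.

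\begin{lem} \label{l:val}
Let $O$ be a complete discrete valuation ring over $k$, with algebraically closed residue field and uniformizer $\pi$. Let $\sigma_1\in\LS(O)$ and $\sigma_2\in Y(O)$. Any isomorphism between their generic fibers extends over $O$ after multiplication by $\pi^{-\mu}$, for some cocharacter $\mu$ of $\cZ$.
\end{lem}

\begin{proof}
For a faithful representation $V$, regard $V_{\sigma_1}$ and $V_{\sigma_2}$ as lattices in one flat bundle. The images of $\pi^iV_{\sigma_1}\cap V_{\sigma_2}$ form a horizontal filtration of $V_{\sigma_2}/\pi$.

Let $\eta$ be the generic point of the special fiber of $X_O$. Over the completed local ring at $\eta$, the Cartan decomposition brings the isomorphism to the form $\pi^\mu$. The filtration is then the one defined by $\mu$, and its stabilizer in $\cG$ is the corresponding parabolic. This gives a horizontal parabolic reduction of the special fiber of $\sigma_2$ at $\eta$, which extends over the whole curve.

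By irreducibility, $\mu$ is central. After multiplication by $\pi^{-\mu}$ the isomorphism extends over $\eta$, and hence over $X_O$ by Hartogs' theorem.
\end{proof}

\sssec{} \label{sss:graph}

Let $G$ be semi-simple. Then $Y$ is a smooth symplectic Deligne--Mumford stack of dimension $n$. The graph
$$\gamma=(\jmath,\on{id}):Y\to\LS\times Y$$
is affine, and it is proper by \lemref{l:val}. So it is finite, and over the open neighborhood $Y\times Y$ of its image it is the diagonal of $Y$. It follows that $\gamma_*\CO_Y$ is perfect. Since the canonical bundle of $Y$ is trivial, the right adjoint of $\gamma_*$ is $\gamma^*[-n]$.

\medskip

Write $\Phi=\Gamma(\LS,\CK\otimes-)$ with $\CK\in\QCoh(\LS)$. The kernels of $\jmath^*$ and $\Phi\otimes a$ are $\gamma_*\CO_Y$ and $\CK\boxtimes a$, and
$$\Hom(\gamma_*\CO_Y,\CK\boxtimes a)\simeq\Gamma(Y,\jmath^*\CK\otimes a)[-n]\simeq\Phi(\jmath_*a)[-n].$$

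\qed[\propref{p:spec}, $G$ semi-simple]

\section{Singular support of a family of eigensheaves} \label{s:ss}

Here we split \thmref{t:finite} into two microlocal statements, and prove the first. Both hold for any reductive $G$.

\ssec{Reduction of \thmref{t:finite}}

\sssec{}

Let $S=\Spec R$ be a smooth affine scheme. Call $\CM\in\bD\otimes\Rmod$ a \emph{coherent family} if, on each smooth affine chart $Z\to\Bun_G$, it is a bounded complex with finitely generated cohomology over $D_Z\otimes R$. Compact objects of $\bD\otimes\Rmod$ are coherent families.

\medskip

On a quasi-compact open of $\Bun_G$, a cohomology module $\CN$ of $\CM$ is generated by a coherent $\CO\otimes R$-submodule. This yields a good filtration, compatible with smooth pullback, and $\gr\CN$ is a coherent sheaf on the classical stack $T^*\Bun_G\times S$. We write $\SSu(\CM)$ for the union of the supports of these sheaves. As usual, it is independent of the choices.

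\medskip

Fix a non-degenerate invariant form $(\ ,\ )$ on $\fg$ that is rational and positive definite on coweights. It identifies $T^*\Bun_G$ with the stack of Higgs bundles. Let $\Nilp$ be the locus of nilpotent ones.

\begin{thm} \label{t:nilp}
Let $\CM$ be a coherent family. Suppose that for each irreducible representation $V$ of $\cG$ we have $H_V(\CM)\simeq\CM\otimes_RV_\sigma$, where $V_\sigma$ is a vector bundle on $X\times S$ with a connection along $X$. Then $\SSu(\CM)\subset\Nilp\times S$.
\end{thm}

\begin{thm} \label{t:whit}
If $\CM$ is a coherent family with $\SSu(\CM)\subset\Nilp\times S$, then $\coeff(\CM)$ is a perfect complex of $R$-modules.
\end{thm}

\begin{rem} \label{r:fibers}
The inclusion $\SSu(\CM)\subset\Nilp\times S$ is stronger than the same condition on each fiber of $\CM$. For an analogue on $\BA^1$ with coordinate $u$, take $R=k[s]$ and the module with one generator killed by $su\partial_u-1$. Its fiber at $s=0$ is zero, yet its singular support contains all of $T^*\BA^1\times\{0\}$.
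\end{rem}

\sssec{Proof of \thmref{t:finite} for semi-simple $G$} \label{sss:finite}

Choose a smooth surjection $\sigma:S\to Y$, and let $\gamma_S:S\to\LS\times S$ be the graph of $\jmath\circ\sigma$. For compact $c\in\bD$, put
$$c_S:=(\gamma_S)_*\CO_S\star(c\boxtimes R)\in\bD\otimes\Rmod.$$
By the projection formula and the linearity of $\BL$,
\begin{equation} \label{e:family}
H_V(c_S)\simeq c_S\otimes_RV_\sigma,\qquad \coeff(c_S)\simeq\Gamma(S,\sigma^*\BL_\irr(c)).
\end{equation}
By \secref{sss:graph}, the complex $(\gamma_S)_*\CO_S$ is perfect. So $c_S$ is compact, and is a coherent family. Theorems \ref{t:nilp} and \ref{t:whit} now show that $\sigma^*\BL_\irr(c)$ is perfect.

\qed[\thmref{t:finite}, $G$ semi-simple]

\ssec{Hecke modifications of a Higgs bundle}

\sssec{}

Let $\CH^\nu$ be the stack of modifications $y=(\CP\dashrightarrow\CP',x)$ of type $\nu$, with the maps $p(y)=\CP$ and $q(y)=(\CP',x)$. Choose a coordinate $t$ at $x$. Trivialize both bundles on the formal disc so that the modification is $t^\mu$, with $\mu$ a Weyl conjugate of $\nu$. We write $\phi(x)\in\fg$ for the value of $\phi/dt$. At the point $y$,
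\begin{equation} \label{e:covector}
p^*\phi=q^*(\phi',\xi\,dt)\quad\Longleftrightarrow\quad \phi=\phi'\text{ on }X-x,\ \text{ and }\ \xi=(\phi(x),\mu),
\end{equation}
up to a sign fixed by conventions (cf. \cite{NY}).

\medskip

Indeed, for fixed $x$ the cotangent space at $y$ is $H^0(X,(\fg_\CP+\fg_{\CP'})\otimes\omega_X)$, which gives the first condition. Moving $x$ replaces $t^\mu$ by $(t-\epsilon)^\mu=t^\mu(1-\epsilon\mu/t)$, and the residue pairing of $\mu/t$ with $\phi$ gives the second.

\sssec{} \label{sss:lambda}

Fix $x$ and a non-zero $\theta\in\ft$, and let $M\subset G$ be the centralizer of $\theta$. Choose a $\BQ$-linear map $r:k\to\BQ$ such that $\lambda:=r(\theta)\in\ft_\BQ$ is a non-zero coweight. Every root that kills $\theta$ kills $\lambda$, so $\lambda$ is central in $M$.

\medskip

For any coweight $\mu$ we have $r((\theta,\mu))=(\lambda,\mu)$. Hence $\xi_0:=(\theta,\lambda)$ is non-zero, and the Cauchy--Schwarz inequality gives
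\begin{equation} \label{e:CS}
|\mu|\leq|\lambda|\ \text{ and }\ (\theta,\mu)=\xi_0\quad\Longrightarrow\quad\mu=\lambda.
\end{equation}

\begin{lem} \label{l:unique}
Let $(\CP,\phi)$ be a Higgs bundle such that the semi-simple part of $\phi(x)$ is conjugate to $\theta$. Consider the modifications of $\CP$ at $x$ that lie in the closure $\ol\CH{}^\lambda$ and after which $\phi$ has no pole. On them, the number $\xi$ of \eqref{e:covector} takes finitely many values. It equals $\xi_0$ for exactly one modification, and this one lies in $\CH^\lambda$. The same holds if the target is fixed instead of the source.
\end{lem}

\begin{proof}
Call a trivialization on the disc \emph{adapted} if $\phi\in\fm[\![t]\!]dt$ and the semi-simple part of $\phi(x)$ is $\theta$. One exists: $\on{ad}\phi(x)$ is invertible on $\fm^\perp$, so the $\fm^\perp$-component of $\phi$ can be removed order by order. The modified Higgs bundle has the same invariant polynomials, so it has an adapted trivialization as well.

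Let $g\in G(\!(t)\!)$ be the transition element between the two. Take a faithful representation of $G$. In either trivialization, the $b$-eigenspace of $\theta$, tensored with $k(\!(t)\!)$, is the sum of the generalized eigenspaces of $\phi/dt$ whose eigenvalues specialize to $b$. So $g$ commutes with $\theta$, i.e., $g\in M(\!(t)\!)$.

By the Cartan decomposition for $M$, we may choose the adapted trivializations so that $g=t^\mu$, where $|\mu|\leq|\lambda|$. The element $\phi(x)-\theta$ is nilpotent and lies in the parabolic subalgebra defined by $\mu$, so it is orthogonal to $\mu$. Thus $\xi=(\theta,\mu)$, which has finitely many possible values. By \eqref{e:CS}, we have $\xi=\xi_0$ exactly when $\mu=\lambda$.

Finally, $\lambda$ is central in $M$. So $t^\lambda$ fixes $\phi$, and $M[\![t]\!]t^\lambda M[\![t]\!]$ is a single left coset and a single right coset. This gives existence and uniqueness on either side.
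\end{proof}

\ssec{Proof of \thmref{t:nilp}}

\sssec{}

Suppose that $(\CP,\phi,s)\in\SSu(\CM)$, and that $\phi(x)$ is not nilpotent for some $x$. Apply \secref{sss:lambda} to its semi-simple part. Let $y_0$ be the modification singled out by \lemref{l:unique}, with target $(\CP',\phi')$. Put
$$\beta:=(\CP',\phi',x,\xi_0dt,s)\in T^*(\Bun_G\times X)\times S.$$

\sssec{}

Let $\wt\CH\to\ol\CH{}^\lambda$ be a resolution of singularities that is functorial for smooth morphisms \cite[Theorem 3.36]{Kol}. It is an isomorphism over $\CH^\lambda$. Consider either of the projections $(p,x)$ and $q$ to $\Bun_G\times X$. Locally on the base, $\wt\CH$ is a product with a resolution of the Schubert variety, equivariant for $G[\![t]\!]$ and for changes of coordinate. This has three consequences.

\begin{itemize}
\item Both projections are smooth and projective, say of relative dimension $m$.

\item At a point of $\wt\CH$ above $y\in\CH^\nu$, every tangent vector to $\CH^\nu$ lifts. So an equality $p^*\phi_1=q^*(\phi_2,\xi dt)$ at this point implies the same equality at $y$, where \eqref{e:covector} applies.

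\item The direct image of the constant sheaf of $\wt\CH$ is a finite extension of shifted IC sheaves of strata. So $q_*p^*\CM$ is a finite extension of shifts of the objects $H_V(\CM)$.
\end{itemize}

Here and below $p,q$ are the maps from $\wt\CH$, and $p^*$ is the t-exact pullback.

\medskip

The $T^*X$-component vanishes on $\SSu(\CM\otimes_RV_\sigma)$, whereas $\xi_0\neq0$. Therefore
\begin{equation} \label{e:notin}
\beta\notin\SSu(q_*p^*\CM).
\end{equation}

\begin{lem} \label{l:transport}
Let $\CN$ be a coherent family concentrated in degree $0$. Then $\beta$ lies in $\SSu(H^i(q_*p^*\CN))$ if and only if $i=0$ and $(\CP,\phi,s)\in\SSu(\CN)$.
\end{lem}

\sssec{}

The lemma implies the theorem. Indeed, work modulo the Serre subcategory of modules whose singular support avoids $\beta$. By the lemma, the spectral sequence
$$H^i(q_*p^*H^l(\CM))\Rightarrow H^{i+l}(q_*p^*\CM)$$
is then concentrated in $i=0$, and is non-zero. This contradicts \eqref{e:notin}.

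\qed[\thmref{t:nilp}]

\ssec{Proof of \lemref{l:transport}}

\sssec{}

Base change to a smooth affine chart $Z\to\Bun_G\times X$, and lift $\beta$ to $T^*Z\times S$. We get a smooth projective map $q:\wt Z\to Z$ and a smooth map $p:\wt Z\to\Bun_G$. Choose a good filtration of $\CN$ on an open containing $p(\wt Z)$, and pull it back. Then $\CG:=\gr(p^*\CN)$ lives on the closed subscheme
$$W:=(\wt Z\underset{\Bun_G}\times T^*\Bun_G)\times S\ \subset\ T^*\wt Z\times S.$$
It is the pullback of $\gr\CN$ along the smooth map $\varpi:W\to T^*\Bun_G\times S$.

\medskip

The subbundle $\wt Z\times_ZT^*Z\subset T^*\wt Z$ is the zero locus of the tautological section $\tau$ of the rank $m$ bundle $T^*_{\wt Z/Z}$. Consider the filtered direct image of $p^*\CN$. Its associated graded is the direct image to $T^*Z\times S$ of the derived restriction of $\CG$ to $\{\tau=0\}$, twisted by a line bundle. This is the usual formula \cite{Lau}, with $R$ as a ring of scalars. The derived restriction is computed by the Koszul complex of $\tau$ on $\CG$.

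\sssec{}

Put $W_0:=W\cap\{\tau=0\}$. It is proper over $T^*Z\times S$. By \lemref{l:unique} with fixed target, its fiber over $\beta$ is a single point $w$. This point lies above $y_0$, and $\varpi(w)=(\CP,\phi,s)$.

\medskip

We claim that $\tau$ is a regular sequence at $w$ on the fiber of $\varpi$. This fiber is smooth over the fiber $\wt\CH_\CP$ of $p$, a smooth variety of dimension $m+1$, and $\tau$ is pulled back from $\wt\CH_\CP$. The zeros of $\tau$ in $\wt\CH_\CP$ are the points where $p^*\phi$ has the form $q^*(\phi_2,\xi dt)$, and $\xi$ is a regular function on the zeros that lie over $x$. By \lemref{l:unique} with fixed source, this function has finitely many values, and takes the value $\xi_0$ only at $y_0$. So $y_0$ is isolated among the zeros over $x$. The zero locus therefore has codimension $m$ at $y_0$, which proves the claim.

\medskip

By the local criterion of flatness, near $w$ the Koszul complex of $\tau$ resolves $\CO_{W_0}$, and $W_0$ is flat over $T^*\Bun_G\times S$. Hence near $w$ the Koszul complex on $\CG$ has cohomology only in degree $0$, where it is $\CG|_{W_0}$. This sheaf is non-zero at $w$ if and only if $(\CP,\phi,s)\in\SSu(\CN)$.

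\sssec{}

The map $W_0\to T^*Z\times S$ is proper, with fiber $\{w\}$ over $\beta$. So it is finite over a neighborhood of $\beta$, and the preimages of such neighborhoods form a basis at $w$. Thus the associated graded of the direct image, localized at $\beta$, is concentrated in degree $0$. It is non-zero exactly when $(\CP,\phi,s)\in\SSu(\CN)$.

\medskip

The spectral sequence of the filtered direct image consists of coherent sheaves on $T^*Z\times S$. It stabilizes at a finite page, and converges to the modules $\gr H^i(q_*p^*\CN)$, taken for good filtrations. After localization at $\beta$ it degenerates, and the lemma follows.

\qed[\lemref{l:transport}]

\section{The Whittaker coefficient of a nilpotent family} \label{s:whit}

This section proves \thmref{t:whit}. We may assume that $\CM$ is concentrated in one degree. Since $R$ is regular, it suffices to show that the total cohomology of $\coeff(\CM)$ is finitely generated.

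\ssec{A chart with a \texorpdfstring{$\BG_m$}{Gm}-action}

\sssec{}

Fix a quasi-compact open of $\Bun_G$ containing the image of $\Bun_N$, and a good filtration of $\CM$ on it. Let $E\subset X$ be an effective divisor of large degree. Let $Z$ classify bundles in this open together with an identification with $\CP_0$ along $E$. It is a smooth quasi-projective scheme \cite[Lemma 3.1]{Var}.

\medskip

Adding the same level structure to $\Bun_N$ gives a torsor $A\to\Bun_N$ under a unipotent group $N_E$, and a map $i:A\to Z$. Let $\BG_m$ act on $\CP_0$ through $2\rho$. Then $N_E\rtimes\BG_m$ acts compatibly on $A$ and $Z$, and the map $Z\to\Bun_G$ is invariant.

\sssec{} \label{sss:weights}

The filtration of $N$ by height presents $A$ as a tower of torsors under the vector spaces $H^1(X,(\fg_\alpha)_{\CP_0}(-E))$, for $\alpha>0$. We normalize weights so that tangent vectors in the direction of a root $\alpha$ have weight $-2\on{ht}(\alpha)$. Then:

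\begin{itemize}
\item $A$ is an affine space, contracted by $\BG_m$ to the point $a_0$ given by $\CP_0$. The weights of $\CO(A)$ are non-negative, and $\psi$ has weight $2$.

\item The differential of $i$ is injective. The normal space at $a_0$ is $H^1(X,(\fg/\fn)_{\CP_0}(-E))$, and its weights are non-negative.
\end{itemize}

By Sumihiro's theorem \cite{Su}, the point $i(a_0)$ has a $\BG_m$-invariant affine neighborhood $Z_0$. It contains $i(A)$, because $A$ is contracted to $a_0$.

\ssec{The graded Whittaker complex}

\sssec{}

Let $\wt D_Z$ and $\wt\CM$ be the Rees algebra of $D_Z$ and the Rees module of $\CM|_Z$, with parameter $\hbar$. Give them the \emph{Kazhdan grading}: if $u$ has weight $w$, then $u\hbar^l$ has degree $w+2l$.

\medskip

Let $\omega_A^\psi$ be the right $\wt D_A$-module $\omega_A[\hbar]$, on which $\hbar v$ acts by $-(\hbar\on{Lie}_v+v(\psi))$ for a vector field $v$. It is graded, because $\psi$ has weight $2$. Put
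$$Q:=\omega_A^\psi\underset{\wt D_A}\otimes i^*\wt D_Z,\qquad C:=\Gamma\bigl(A,\ Q\overset{L}{\underset{\wt D_Z}\otimes}\wt\CM\bigr).$$
Thus $C$ is the de Rham complex of the derived pullback $i^*\wt\CM$, with differential $\hbar d+d\psi$. It is a cohomologically bounded complex of graded $R[\hbar]$-modules, with a compatible action of $N_E$. Below, quotients of complexes are derived.

\begin{lem} \label{l:C} \hfill

\noindent{\em(a)} Up to a shift, $C/(\hbar-1)\simeq\coeff(\CM)$, and $N_E$ acts trivially on its cohomology.

\noindent{\em(b)} The Kazhdan degrees in each $H^l(C)$ are bounded below.

\noindent{\em(c)} The cohomology of $R\Gamma(N_E,C/\hbar)$ is finitely generated over $R$.
\end{lem}

\begin{proof}
(a) Pullback along the unipotent torsor $A\to\Bun_N$ does not change de Rham cohomology. The connected group $N_E$ acts trivially on this cohomology by Cartan's homotopy formula.

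\medskip

(b) Choose homogeneous vector fields $v_1,\dots,v_e$ on $Z_0$ that give a basis of the normal space at $a_0$. As $A$ is contracted to $a_0$, they give a basis of the whole normal bundle. The ordered monomials in the $\hbar v_l$ therefore form a basis of $i^*\wt D_Z$ over $\wt D_A$. So, as a graded vector space and up to a shift of degrees,
$$\Gamma(A,Q)\simeq\CO(A)\otimes k[\hbar,\hbar v_1,\dots,\hbar v_e].$$
By \secref{sss:weights}, these degrees are bounded below. Now resolve $\wt\CM|_{Z_0}$ by finitely generated graded free $\wt D_{Z_0}\otimes R$-modules. This exhibits $H^l(C)$ as a subquotient of a finite sum of shifts of $\Gamma(A,Q)\otimes R$.

\medskip

(c) Up to a twist by $\omega_A$, the module $Q/\hbar$ is the structure sheaf of the affine variety
$$\Sigma:=\{(a,\eta)\ :\ a\in A,\ \eta\in T^*_{i(a)}Z,\ \eta|_{T_aA}=-d\psi\}.$$
So $C/\hbar$ is the complex of global sections of the derived pullback of $\gr\CM$ to $\Sigma\times S$, with the same twist. This pullback has finitely many cohomology sheaves. They are coherent, $N_E$-equivariant, and supported on $\Sigma_0\times S$, where $\Sigma_0$ is the locus on which $\eta$ comes from a nilpotent Higgs field $\phi$.

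By Serre duality, the equation $\eta|_{T_aA}=-d\psi$ says that $\phi$ takes values in $f+\fb$, for a fixed sum $f$ of non-zero negative simple root vectors. By Kostant's theorem \cite[Theorem 1.2]{Ko}, the group $N$ acts simply transitively on the nilpotent elements of $f+\fb$. Hence there is a unique isomorphism between the $N$-bundle equipped with $\phi$ and the pair $(\CP_0,f)$. Only the level structure remains to be chosen, so $\Sigma_0$ is a single free $N_E$-orbit.

Filter each cohomology sheaf by the powers of the ideal of $\Sigma_0\times S$. The finitely many graded pieces have the form $\CO(N_E)\otimes F$, with $F$ a finitely generated $R$-module. Finally, $R\Gamma(N_E,\CO(N_E)\otimes F)=F$.
\end{proof}

\ssec{Proof of \thmref{t:whit}}

\sssec{}

Put $C':=R\Gamma(N_E,C)$. It is computed by the finite Chevalley complex of $\on{Lie}(N_E)$. So by \lemref{l:C}(b), the degrees in each $H^l(C')$ are bounded below. The module $H^l(C')/\hbar$ embeds in $H^l(C'/\hbar)$, which is finitely generated over $R$ by \lemref{l:C}(c). By the graded Nakayama lemma, $H^l(C')$ is finitely generated over $R[\hbar]$.

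\medskip

Multiplication by $\hbar-1$ is injective on graded modules. Hence
$$H^l(C'/(\hbar-1))=H^l(C')/(\hbar-1)$$
is finitely generated over $R$.

\sssec{}

By \lemref{l:C}(a), these modules are, up to a shift, the abutment of a spectral sequence with
$$E_2^{a,b}=H^a(N_E,k)\otimes H^b(\coeff(\CM)).$$
The term $E_2^{0,b}=H^b(\coeff(\CM))$ receives no differentials, and those leaving it land in terms with smaller $b$. By ascending induction on $b$, it is finitely generated.

\qed[\thmref{t:whit}]

\section{Reductive groups} \label{s:red}

Semi-simplicity was used only in Sects. \ref{sss:graph} and \ref{sss:finite}. We now redo these two steps in general.

\medskip

Put $d:=\dim\Bun_G$ and $z:=\dim\cZ$, so that $n=2d+z$. Let $\LS_\ab$ be the stack of local systems for $\cG_\ab:=\cG/[\cG,\cG]$. It is the product of a smooth commutative algebraic group, $B\cG_\ab$, and $\Spec\on{Sym}(k^z[1])$. The map $Y\to\LS_\ab$ is smooth, and its relative tangent bundle $H^1_{\on{dR}}(X,[\cg,\cg]_\sigma)$ is symplectic. Consequently the classical truncation $Y^{\on{cl}}$ is smooth, $\CO_Y$ is cohomologically bounded, and the dualizing complex of $Y$ is $\CO_Y[2d]$.

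\ssec{Proof of \propref{p:spec}}

\sssec{}

The group $\cZ$ acts on every local system, which gives an action map $\alpha:B\cZ\times Y\to\LS$. The graph $\gamma$ factors as
$$Y\overset{u}\longrightarrow B\cZ\times Y\overset{\delta}\longrightarrow\LS\times Y,\qquad\delta:=(\alpha,\on{pr}_2).$$
The map $\delta$ is affine, with fibers $\on{Isom}(\sigma_1,\sigma_2)/\cZ$, so it is finite by \lemref{l:val}. Also $u_*\CO_Y$ is the direct sum of all characters $\chi$ of $\cZ$.

\medskip

The map $\alpha$ is smooth of relative dimension $-z$, with trivial relative canonical bundle. For $\CK$ bounded below, Grothendieck duality thus gives
$$\delta^!\on{pr}_1^*\CK\simeq\delta^!\on{pr}_1^!\CK[-2d]\simeq\alpha^!\CK[-2d]\simeq\alpha^*\CK[-n],$$
where $\delta^!$ is the right adjoint of $\delta_*$. This extends to all $\CK$ by passing to the limit over truncations, since $\on{pr}_1^*$ and $\alpha^*$ have finite amplitude.

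\sssec{}

Let $\CK_\chi$ be the $\cZ$-weight components of $\jmath^*\CK$. As $a$ is perfect, it can be pulled out of $\delta^!$, and we obtain
$$\Hom(\gamma_*\CO_Y,\CK\boxtimes a)\simeq\prod_\chi\Gamma(Y,\CK_\chi\otimes a)[-n].$$
The complex $a$ has finitely many weights, so only finitely many factors are non-zero. The product is therefore the direct sum, which is $\Gamma(Y,\jmath^*\CK\otimes a)[-n]=\Phi(\jmath_*a)[-n]$.

\qed[\propref{p:spec}]

\ssec{Proof of \thmref{t:finite}}

\sssec{}

Take a smooth surjection $\sigma:S\to Y^{\on{cl}}$. Since $\CO_Y$ is bounded, an object of $\QCoh(Y)$ is perfect as soon as its pullback to $S$ is. Define $c_S$ as in \secref{sss:finite}. Then \eqref{e:family} still holds, and it remains to check that $c_S$ is a coherent family.

\medskip

The graph $\gamma_S$ factors through $\LS_S:=\LS\times_{\LS_\ab}S$. The map $S\to\LS_S$ is finite by \lemref{l:val}, because a cocharacter of $\cZ$ with trivial image in $\cG_\ab$ is trivial. It has finite Tor-dimension, because $Y\to\LS_\ab$ is smooth. So the direct image of $\CO_S$ is perfect on $\LS_S$. As $\LS_S$ is affine over $\LS$, this direct image lies in the thick subcategory generated by pullbacks of perfect complexes on $\LS$.

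\medskip

Let $\CE\in\QCoh(\LS_\ab\times S)$ be the direct image of $\CO_S$ along the graph of $S\to\LS_\ab$. We conclude that $c_S$ lies in the thick subcategory generated by the objects $\CE\star(c'\boxtimes R)$, for compact $c'\in\bD$. It suffices to show that these are coherent families.

\sssec{}

The Hecke functors attached to characters of $\cG$ are translations by bundles for the connected center $Z^0$ of $G$. So $\QCoh(\LS_\ab)$ acts by convolution with D-modules on $\Bun_{Z^0}$, through the Fourier--Laumon equivalence. Under this equivalence $\CE$ becomes, up to a shift, an $S$-family of rank one local systems on
$$\Bun_{Z^0}\simeq BZ^0\times J\times\Lambda,$$
where $J$ is an abelian variety and $\Lambda$ is a lattice. This family is constant along $BZ^0$. We convolve with one factor at a time.

\begin{itemize}
\item Convolution with the constant sheaf on $BZ^0$ is a shift of $\kappa^!\kappa_!$, where $\kappa$ is the gerbe $\Bun_G\to\Bun_G/BZ^0$. The functor $\kappa_!$ preserves compactness and $\kappa$ is smooth, so $\kappa^!\kappa_!(c')$ is coherent.

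\item Convolution along $J$ preserves coherence, since $J$ is proper.

\item The lattice $\Lambda$ acts freely on $\pi_0(\Bun_G)$, and $c'$ lives on finitely many components. So each component meets only finitely many translates.
\end{itemize}

Hence $c_S$ is a coherent family, and Theorems \ref{t:nilp} and \ref{t:whit} apply as before.

\qed[\thmref{t:finite}]

\end{document}
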